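# A Separation Principle for Safe Feedback Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback optimization drives a plant to its best steady state by closing the loop with an optimization algorithm. The algorithm can keep the commanded steady state feasible, but the plant may still violate its constraints in transit. We determine when this gap can be closed without tightening the constraints. Consider a nonlinear, possibly unstable plant with finitely many state and input constraints, under a high-frequency regularity assumption that is unnecessary in the linear-polyhedral case. We prove that every slow feasible reference can be tracked safely, with the error bound of an unconstrained stable plant, if and only if the Mangasarian–Fromovitz condition holds at every real frequency $s\ge0$. The same condition on the negative axis gives the best decay rate. A cost-independent filter of first-order lags achieves these limits and turns the safe gradient flow into a controller that is safe at all times and has no spurious equilibria. When the condition fails for a linear plant with convex constraints, every safe controller gets trapped.

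## I. Introduction

Feedback optimization places an optimization algorithm in closed loop with a plant, so that the plant settles at a steady state of least cost [2]. Much of the theory rests on one estimate: a stable plant follows a slow reference with an error bounded by the recent speed of that reference. The algorithm can then be designed for the static problem. This separation accommodates input constraints. It does not accommodate state constraints, which may be violated during transients even if every commanded steady state is feasible [4].

Delimpaltadakis, Mestres, Cortés and Heemels [1] enforce a state constraint at all times by adding a high-order control barrier function to the safe gradient flow of [3]. They seek a safe invariant set that contains all feasible steady states, in which equilibria coincide with critical points and optima attract. On the constraint boundary, their equivalence requires an eigenvector condition, and they exhibit an attracting spurious equilibrium when it fails. Their global result requires convexity, an interior optimizer and a gain inequality.

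The boundary is not an exceptional case. Whenever a constraint matters, the optimum lies on the boundary, and that is where the plant sits when the cost next changes. This raises a basic question: *for which plants can transient constraints be reduced to steady-state constraints, by any controller at all?* This paper gives a necessary and sufficient condition.

### Contributions

We evaluate the Mangasarian–Fromovitz constraint qualification (MFCQ) on the transfer matrix of the active constraints at a real frequency $s$, and call the result MFCQ$(s)$.

- **Exact condition.** Safe tracking of all slow feasible references at a rate above $\rho$ is possible if and only if MFCQ$(s)$ holds for all $s\ge-\rho$ (Theorem III.1). Necessity covers all inputs, including noncausal ones. Neither convexity, open-loop stability, minimum phase nor right invertibility is assumed.
- **Separation.** One finite-dimensional filter achieves this. It solves no optimization problem, and its speed limit does not shrink near the boundary. Any algorithm that keeps its reference feasible and slow becomes safe at all times (Theorem IV.2). Disturbances known with an arbitrarily short preview are also covered.
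- **Optimization.** With the safe gradient flow, we obtain a compact safe invariant set containing every feasible steady state. Its equilibria are exactly the critical points, and all its trajectories converge to the set of them (Theorem V.1).
- **Obstruction.** For linear plants with convex constraints, failure of the condition at some $s>0$ defeats every controller (Proposition V.2).

### Related work

Reference governors [5], [6] enforce constraints by slowing the reference as the safety margin shrinks. Shangguan et al. [7] combine this mechanism with a safe gradient flow and give sufficient conditions for convergence. Nonhoff et al. [8] bound the dynamic regret of a governed linear plant relative to optimizers in a tightened set. These works do not characterize which plants admit safe tracking up to the boundary.

The role of real zeros is classical. They force undershoot and limit settling times [10], and for single-input single-output linear systems they decide whether a nonnegative impulse response can be synthesized [9]. Real zeros with directions in the dual cone appear in the controllability test of Heemels and Camlibel [11] for right-invertible linear systems with conic constraints. That test is the closest antecedent of our condition. Recent work relates real eigenvalues and zeros to the undesired equilibria of specific safety filters for linear plants [12], [13].

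To our knowledge, the equivalence for nonlinear constrained tracking and the filter are new. Lemma VIII.1 is a continuous-time form of the Poincaré–Pólya multiplier argument [14], using the kernels of the Post–Widder formula [15].

## II. Problem statement

Consider the plant and constraints
$$
\dot x=f(z),\qquad h(z)\ge0,\qquad z=(x,u)\in\mathbb R^n\times\mathbb R^m, \tag{1}
$$
where $h$ has $p$ components. Let $w:\mathbb R^m\to\mathbb R^n$ satisfy $f(w(r),r)=0$. The steady-state problem is
$$
\min\ \Phi(z)\quad\text{s.t.}\quad x=w(u),\quad h(z)\ge0. \tag{2}
$$
Its KKT points are called critical points. Write
$$
\bar z(r)=(w(r),r),\quad H=h\circ\bar z,\quad U=\{r:H(r)\ge0\},\quad I(r)=\{i:H_i(r)=0\}.
$$
Let $F(r)=[A(r)\ \ B(r)]$ and $J(r)$ be the Jacobians of $f$ and $h$ at $\bar z(r)$, let $J_i$ be the rows of $J$, and put $E=[I_n\ \ 0]$. Primes denote derivatives of maps of $r$.

**Assumption 1** *(Steady states).* The maps $f,h,w,\Phi$ are $C^2$, and $U$ is nonempty and compact. At each $r\in U$, the pair $(A(r),B(r))$ is stabilizable, and there is $v$ with $H_i'(r)v>0$ for all $i\in I(r)$.

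Stabilizability gives $F(r)$ full row rank. Since $F\bar z'=0$,
$$
\ker F(r)=\operatorname{range}\bar z'(r),\qquad r\in U. \tag{3}
$$
In particular, $A(r)$ is invertible.

A vector polynomial $\zeta(s)$ is a *polynomial solution* at $r$ if $F(r)\zeta(s)=sE\zeta(s)$ for all $s$. Equivalently, $\zeta(s)e^{st}$ solves the linearized plant for every $s$.

**Assumption 2** *(High-frequency regularity).* Near each $r^\circ\in U$ there are polynomial solutions $\zeta^\infty(r,\cdot)$, of bounded degree and with coefficients $C^1$ in $r$, with the following property. For each $i\in I(r^\circ)$, the polynomial $J_i(r)\zeta^\infty(r,\cdot)$ has a positive leading coefficient and a degree independent of $r$.

**Remark 1** *(Relative degree).* Let $G_i(r,s)$ be the linearized transfer function from $u$ to $h_i$. Suppose that $s^{\sigma_i}G_i(r,s)\to\Gamma_i(r)$ as $s\to\infty$ for $r$ near $r^\circ$, and that some $v$ satisfies $\Gamma_i(r^\circ)v>0$ for all $i\in I(r^\circ)$. Then Assumption 2 holds with
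$$
\zeta^\infty=\big(\operatorname{adj}(sI-A)Bv,\ \det(sI-A)v\big).
$$
A uniform relative degree, together with the feasibility hypothesis of [1, Prop. IV.1] at steady states, gives exactly this situation.

We ask when the basic estimate of feedback optimization is compatible with the constraints.

**Definition 1** *(Safe tracking).* Safe tracking at rate $\rho'>0$ is possible if there are $\epsilon,\gamma>0$ with the following property. For every $\epsilon$-Lipschitz reference $r:[0,\infty)\to U$, some measurable input gives a trajectory from $x(0)=w(r(0))$ such that, for almost all $t\ge 0$,
$$
h(z(t))\ge0,\qquad \|z(t)-\bar z(r(t))\|\le\gamma\int_0^te^{-\rho'(t-\theta)}\|\dot r(\theta)\|\,d\theta. \tag{4}
$$

The reference may start on the boundary, slide along it, stop there and leave again. The input may depend on the whole reference, including its future.

## III. A real-frequency condition and the back-off filter

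**Definition 2** *(MFCQ at frequency $s$).* For $s\in\mathbb R$, MFCQ$(s)$ holds at $r\in U$ if there is $\zeta\in\mathbb R^{n+m}$ with
$$
F(r)\zeta=sE\zeta,\qquad J_i(r)\zeta>0\quad\text{for all } i\in I(r).
$$

If $s$ is not an eigenvalue of $A(r)$, this asks for a vector $v$ with $G_i(r,s)v>0$ for all active $i$. By (3), MFCQ$(0)$ is the usual MFCQ, while Remark 1 describes MFCQ at $s=\infty$. Thus [1] uses the condition at the two ends of the positive axis. The frequencies in between turn out to decide solvability.

By Motzkin's theorem of the alternative, MFCQ$(s)$ fails at $r$ exactly when there are $\pi\in\mathbb R^n$ and a nonzero $\lambda\ge0$, supported on $I(r)$, such that
$$
\pi^\top(F(r)-sE)=\lambda^\top J(r). \tag{5}
$$
Complex zeros never enter, and neither do real zeros whose left directions have mixed signs.

The controller receives a reference $r_0=r$ and a speed signal $\mu_0=\nu\ge\|\dot r\|$, and passes both through $N$ lags:
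$$
\begin{aligned}
&\dot r_j=a(r_{j-1}-r_j),\qquad \dot\mu_j=a(\mu_{j-1}-\mu_j),\qquad j=1,\dots,N,\\
&(\hat x,\hat u)=\bar z(r_N)+\kappa\sum_{j=0}^{\ell}\zeta_j(r_N)\,\mu_{N-j},\\
&u=\hat u+K(r_N)(x-\hat x).
\end{aligned}\tag{F}
$$
The sum backs the plant away from its constraints in proportion to the filtered speed. It vanishes after the reference stops, so no permanent margin is lost. The *rest state* of $r$ has $x=w(r)$, all $r_j=r$ and all $\mu_j=0$.

**Theorem III.1** *(Separation principle).* Let Assumption 1 hold, and suppose that either Assumption 2 holds or $f$ and $h$ are affine. Let $\rho\ge0$ be such that $(A(r)+\rho I,B(r))$ is stabilizable for all $r\in U$. The following are equivalent.

1. MFCQ$(s)$ holds at every $r\in U$ for every real $s\ge-\rho$.
2. Safe tracking is possible at some rate $\rho'>\rho$.
3. Some filter (F), started at rest and with $\nu=\|\dot r\|$, achieves safe tracking at a rate $\rho'>\rho$.

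The implication 2 ⇒ 1 needs only Assumption 1.

The case $\rho=0$ characterizes solvability. If it is solvable and the linearizations are controllable, the supremum of achievable rates equals the supremum of the $\rho$ for which item 1 holds.

Integrating (4) bounds the accumulated tracking error by $\gamma/\rho'$ times the path length of $r$. Hence, for Lipschitz costs, a regret bound for a slow algorithm on the static problem carries over to the plant, up to a multiple of the algorithm's path length and with no constraint violation.

## IV. Well-posedness and safety results

### A. Existence of the filter

Put
$$
k_j(t)=\frac{a^jt^{j-1}e^{-at}}{(j-1)!},\qquad (k_j*g)(t)=\int_0^\infty k_j(\theta)g(t-\theta)\,d\theta.
$$
*Design data* consist of numbers $b>a>0$ and $\delta>0$, integers $\ell\ge0$ and $N>2\ell$, and $C^1$ maps $K$, $P\succ0$, $\zeta_0,\dots,\zeta_\ell$ on a neighborhood of $U$, such that on this neighborhood:

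- **(D1)** $(A+BK)^\top P+P(A+BK)\preceq-2bP$.
- **(D2)** $\zeta(r,s)=\sum_j\zeta_j(r)(1+s/a)^j$ is a polynomial solution at $r$.
- **(D3)** If $H_i(r)\le\delta$, then $\sum_jJ_i(r)\zeta_j(r)\,k_{N-j}(t)\ge k_N(t)$ for all $t>0$.

Condition (D2) makes the back-off term a solution of the frozen linearization. Condition (D3) says that this term raises each nearly active constraint by at least $\kappa\mu_N$.

**Proposition IV.1** *(Design data).* Under the hypotheses and item 1 of Theorem III.1, design data exist with $a>\rho$. If $A(r)+\rho I$ is Hurwitz on $U$, one can take $K=0$.

### B. Safety

A command $(r,\nu)$ is *admissible* if $r$ is Lipschitz with values in $U$, $\nu$ is measurable, and $\|\dot r\|\le\nu\le\epsilon$ almost everywhere. Write $\boldsymbol\mu=(\mu_1,\dots,\mu_N)$ and $\|e\|_P^2=e^\top P(r_N)e$.

Given $R>0$, let $\mathcal C$ be the set of states $(x,r,r_1,\dots,r_N,\boldsymbol\mu)$ for which some admissible command $(\tilde r,\tilde\nu)$ on $(-\infty,0]$ satisfies
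$$
r=\tilde r(0),\quad r_j=(k_j*\tilde r)(0),\quad \mu_j=(k_j*\tilde\nu)(0),\quad \|x-\hat x\|_P\le R\mu_N. \tag{6}
$$
This set contains the rest state of every $r\in U$. To include disturbances, we allow the perturbed plant
$$
\dot x=f(z)+\omega_2,\qquad z=(x,u+\omega_1),\qquad \|\omega_1\|+\|\omega_2\|\le\Lambda\mu_N, \tag{7}
$$
with measurable $\omega_1,\omega_2$.

**Theorem IV.2** *(Safety).* Given design data and $\Lambda\ge0$, there are $R,\kappa,\epsilon,\gamma>0$ such that $\mathcal C$ is compact and the following holds. For every initial state in $\mathcal C$ and every admissible command starting at its $r$-component, the solution of (F), (7) exists for all $t\ge 0$, stays in $\mathcal C$, and satisfies
$$
h(z(t))\ge0,\qquad \|z(t)-\bar z(r(t))\|\le\gamma\|\boldsymbol\mu(t)\|. \tag{8}
$$

Both results remain valid when $U$ is replaced by any compact set of feasible references.

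**Remark 2** *(Persistent perturbations).* Take $\nu=\max\{\|\dot r\|,\nu_0\}$ with $0<\nu_0\le\epsilon$, and a past command with $\tilde\nu\equiv\nu_0$. Then $\mu_N\ge\nu_0$. Unknown perturbations of size $\Lambda\nu_0$ cause no violation, and the bound in (8) grows by at most $\gamma\sqrt N\nu_0$.

A permanent margin is unnecessary if the disturbance is known slightly in advance. Split the input as $u=(u^c,d)$, where only $u^c$ can be chosen.

**Corollary IV.3** *(Arbitrarily short preview).* Fix $\tau>0$ and a compact set of feasible references $r=(r^c,r^d)$. Suppose that on this set stabilizability, Assumption 2 and MFCQ$(s)$ for all $s\ge0$ hold using only the input $u^c$. Then there is a filter (F) with the following property. If $d$ is constant on $[0,\tau]$ and $r(t)=(r^c(t),d(t+\tau))$ is an $\epsilon$-Lipschitz path in the set, then starting at rest and applying the $u^c$-component of (F) yields (4).

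The next result describes the plant states that are covered. Part 2 uses a standard scaling argument for constrained linear systems; compare [16].

**Proposition IV.4** *(Initial states).* Let Assumption 1 hold, and let $\mathcal X$ be the projection of $\mathcal C$ onto the plant state.

1. If $H(r^\circ)>0$, then $\mathcal X$ contains a neighborhood of $w(r^\circ)$.
2. Suppose $f$ is affine, $h$ is concave and $\{h\ge0\}$ is compact. Let $\mathcal V$ be the set of states from which some input keeps the constraints forever. Every interior point of $\mathcal V$ can be steered safely into $\mathcal X$ in finite time.

## V. Critical points, equilibria and convergence

### A. The closed loop

We generate the reference with the safe gradient flow [3] of the static problem, evaluating the cost gradient at the measured $z$ as in [1], [4]. For $\alpha,\eta>0$,
$$
\begin{aligned}
&\dot r=\eta\,g(r,z),\qquad \nu=\eta\|g(r,z)\|,\\
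&g(r,z)=\arg\min_q\big\{\|q+\bar z'(r)^\top\nabla\Phi(z)\|^2:\ H'(r)q+\alpha H(r)\ge0\big\}.
\end{aligned}\tag{9}
$$
This program contains only steady-state constraints, and $q=0$ is feasible throughout $U$.

**Theorem V.1** *(Safe feedback optimization).* Let Assumption 1 hold, take the filter of Theorem IV.2, and fix $\alpha>0$. For all sufficiently small $\eta>0$, the closed loop (1), (F), (9) has the following properties.

1. Solutions exist from every point of $\mathcal C$. All maximal solutions from $\mathcal C$ are defined on $[0,\infty)$, stay in $\mathcal C$ and satisfy $h(z(t))\ge0$.
2. The equilibria in $\mathcal C$ are exactly the rest states of the critical points of (2).
3. Every solution in $\mathcal C$ converges to the set of these equilibria.
4. The rest state of a local minimizer that is isolated among the critical points is asymptotically stable relative to $\mathcal C$. If it is the only critical point, it is globally asymptotically stable relative to $\mathcal C$.

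The minimizers and the initial steady state may lie on the boundary. The vector field is continuous, and the statements hold for all solutions, whether or not they are unique.

### B. Unavoidable spurious equilibria

For convex problems, failure of the condition rules out convergence itself, and not only the estimate (4).

**Proposition V.2** *(Trapping).* Let Assumption 1 hold with $f$ affine and $h$ concave. Suppose (5) holds at $r^\circ\in U$ for some $s>0$, and put $\psi(x)=\pi^\top(x-w(r^\circ))$. Then $\psi(w(r))<0$ whenever $H(r)>0$, and every safe trajectory with bounded state satisfies
$$
|\psi(x(t))|\le e^{st}|\psi(x(0))|.
$$
If $x(0)=w(r^\circ)$, then $\lambda^\top h(z(t))=0$ for almost all $t$. If in addition $m=1$, then $z(t)=\bar z(r^\circ)$ for almost all $t$.

With one input, $\bar z(r^\circ)$ is therefore an equilibrium of every safe controller that keeps the state bounded, whatever the cost. With any number of inputs, moving from within distance $\theta$ of $w(r^\circ)$ to a given strictly feasible steady state takes time at least $s^{-1}\log(1/\theta)-O(1)$.

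**Corollary V.3** *(Solvability of convex problems).* Let Assumption 1 hold with $f$ affine and $h$ concave, and suppose that Assumption 2 holds or $h$ is affine. Then the optimizer of every strongly convex $C^2$ cost can be approached safely from every feasible steady state if and only if MFCQ$(s)$ holds on $U$ for all $s\ge0$.

## VI. Examples

### A. An explicit filter and the best rate

Take the system of [1, Sec. VI-C]:
$$
\dot x_1=-x_1+x_2,\quad \dot x_2=-x_2+u,\quad h=(4-\|x\|^2,\ 4-u^2).
$$
Here $w(r)=(r,r)$ and $U=[-\sqrt2,\sqrt2]$. Every solution of $F\zeta=sE\zeta$ is a multiple of $(1,s+1,(s+1)^2)$, and $J_1$ maps this vector to $-2r(s+2)$. So MFCQ$(s)$ fails only at $s=-2$, and the supremum of safe tracking rates is exactly $2$.

For design data, take $a=\delta=1$, $\ell=2$, $N=5$ and $\zeta=-r(1,y,y^2)$ with $y=1+s$. Let $K$ be any constant gain that places the eigenvalues to the left of $-1$. Then $J_1\zeta=2r^2(1+y)$, so (D3) holds on $|r|<\sqrt3$. The filter is
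$$
\hat x=r_5\,(1-\kappa\mu_5,\ 1-\kappa\mu_4),\qquad u=r_5(1-\kappa\mu_3)+K(x-\hat x).
$$

### B. A removable spurious equilibrium

In [1, Sec. VI-D], $B=I$ and there is one affine state constraint. Every state direction extends to a solution of $F\zeta=sE\zeta$, so MFCQ$(s)$ holds for all real $s$. The spurious equilibrium found there comes from the controller and is not forced by the plant.

### C. The direction of a zero matters

The linearized quadruple-tank process [17] has a $2\times2$ transfer matrix whose entries are positive for $s\ge0$. In its nonminimum-phase configuration it has a positive real zero, at which the two rows are positive multiples of each other.

If upper limits on both levels are active, $v=-(1,1)$ verifies MFCQ$(s)$ for all $s\ge0$, and the zero is harmless. If an upper limit on one level and a lower limit on the other are active, the condition fails at the zero, and safe tracking is impossible.

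## VII. Conclusions

Under the stated regularity, transient constraints reduce to steady-state constraints exactly when MFCQ holds along the nonnegative real axis. The negative axis determines the achievable rate.

The result has limits. Like [1], it uses a plant model and a slow reference. The invariant set is a tube around the feasible steady states, and we enlarge the set of initial states to the interior of the viability kernel only in the linear-convex case. We give no bound on the filter order $N$, and we do not characterize non-affine problems that violate Assumption 2.

## VIII. Proofs and auxiliary results

### A. Two lemmas on the lag kernels

**Lemma VIII.1** *(Positivity).* Fix an integer $n_0\ge0$ and $c_0,c_1>0$. For all large $N$, every polynomial $\sum_{j\le n_0}p_jy^j$ with $|p_j|\le c_1$ that is at least $c_0(1+y)^{n_0}$ on $y\ge0$ satisfies
$$
\sum_jp_jk_{N-j}(t)\ge\tfrac12c_0\,k_N(t),\qquad t>0.
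$$

*Proof.* With $y=N/(at)$,
$$
\frac{k_{N-j}(t)}{k_N(t)}=\vartheta_{N,j}\,y^j,\qquad \vartheta_{N,j}=\prod_{i=1}^j\Big(1-\frac iN\Big).
$$
Replacing every $\vartheta_{N,j}$ by $1$ changes $\sum_jp_j\vartheta_{N,j}y^j$ by at most $c_1\max_{j\le n_0}|1-\vartheta_{N,j}|\,(1+y)^{n_0}$. The maximum tends to $0$ as $N\to\infty$. ∎

**Lemma VIII.2** *(Averaging).* Let $N>2\ell$, let $(r,\nu)$ be admissible on $(-\infty,t]$, and put $r_j=k_j*r$ and $\mu_j=k_j*\nu$. At time $t$:

1. $0\le\mu_j\le\epsilon$ and $\|\dot r_j\|=a\|r_{j-1}-r_j\|\le\mu_j$ for $1\le j\le N$.
2. $\mu_{N-j}^2\le c\,\epsilon\mu_N$ for $0\le j\le\ell$.
3. $\|r_N(t)-r(t-\tau)\|\le c_\tau\mu_N$ for each $\tau>0$.
4. $H_i(r_N)\ge-c\,\epsilon\mu_N$ for all $i$.

The constants $c,c_\tau$ are independent of $\epsilon$ and of the command.

*Proof.* Item 1 follows from $\int k_j=1$ and $\dot r_j=k_j*\dot r$. For item 2, Cauchy–Schwarz gives
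$$
\mu_{N-j}^2\le\mu_N\,\epsilon\int_0^\infty k_{N-j}^2/k_N.
$$
The integrand is a multiple of $\theta^{N-2j-1}e^{-a\theta}$, which is integrable because $N>2j$.

Next define $T(\theta)=\int_0^\theta k_N$ for $\theta<\tau$, and $T(\theta)=\int_\theta^\infty k_N$ for $\theta\ge\tau$. The ratio $T/k_N$ is at most $\tau e^{a\tau}$ in the first range and at most $\int_0^\infty(1+\sigma/\tau)^{N-1}e^{-a\sigma}d\sigma$ in the second. Thus $T\le c_\tau k_N$. By Fubini's theorem, every Lipschitz $\varphi\ge0$ with $\varphi(\tau)=0$ satisfies
$$
\int k_N\varphi\le\int T|\dot\varphi|\le c_\tau\int k_N|\dot\varphi|. \tag{10}
$$
Take $\varphi(\theta)=\|r(t-\theta)-r(t-\tau)\|$. Since $|\dot\varphi(\theta)|\le\nu(t-\theta)$, we get $\int k_N\varphi\le c_\tau\mu_N$, which proves item 3.

Applying (10) to $\varphi^2$ gives $\int k_N\varphi^2\le2c_\tau^2\epsilon\mu_N$. The mean minimizes the mean squared distance, so, taking $\tau=1$,
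$$
\int k_N(\theta)\|r(t-\theta)-r_N(t)\|^2d\theta\le c\,\epsilon\mu_N.
$$
Expand $H_i(r(t-\theta))\ge0$ about $r_N(t)$ and integrate against $k_N$. The linear term integrates to zero, and the Hessian is bounded on the convex hull of $U$. This proves item 4. ∎

### B. Proof of Proposition IV.1

*Step 0: the affine case.* We show that Assumption 2 then follows from item 1 of Theorem III.1. Here $F$ and $J$ are constant. Fix $r^\circ$, and order the field $\mathbb R(s)$ of rational functions by their sign for large $s$. Motzkin's theorem holds over every ordered field, by Fourier–Motzkin elimination.

A solution of (5) over $\mathbb R(s)$, evaluated at a large real $s$, would contradict MFCQ$(s)$. Hence some rational $\zeta$ satisfies $F\zeta=sE\zeta$ and $J_i\zeta>0$ in this order for all $i\in I(r^\circ)$. Multiplying by a monic common denominator gives $\zeta^\infty$.

*Step 1: the gain.* By stabilizability, at each point of $U$ there are $b^\circ>\rho$, $Y\succ0$ and $Z$ with
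$$
AY+BZ+(AY+BZ)^\top+2b^\circ Y\prec0.
$$
This inequality persists nearby and is linear in $(Y,Z)$. Take a finite cover, let $b$ be the least $b^\circ$, and glue $Y,Z$ with a smooth partition of unity. Then $K=ZY^{-1}$ and $P=Y^{-1}$ satisfy (D1). If $A+\rho I$ is Hurwitz, take $Z=0$.

With $A_K=A+BK$, define
$$
M(r,s)=\begin{bmatrix}\operatorname{adj}(sI-A_K)B\\ K\operatorname{adj}(sI-A_K)B+\det(sI-A_K)I\end{bmatrix}.
$$
Its columns are polynomial solutions. For $s\ge-\rho$, the matrix $sI-A_K$ is invertible. Any $(\xi,v)\in\ker(F-sE)$ satisfies $(sI-A_K)\xi=B(v-K\xi)$, and so lies in the range of $M(r,s)$.

*Step 2: one polynomial for all frequencies.* Fix $r^\circ\in U$. If $I(r^\circ)$ is empty, set $\zeta=0$ near $r^\circ$. Otherwise, let $i$ range over $I(r^\circ)$ throughout this step. Choose $S,c_0>0$ with $J_i(r^\circ)\zeta^\infty(r^\circ,s)\ge c_0$ for $s\ge S$.

For each $s\in[-\rho,S+2]$, the set
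$$
\{v:\ J_i(r^\circ)M(r^\circ,s)v>0\text{ for all }i\}
$$
is convex, and it is nonempty by MFCQ$(s)$ and Step 1. Its members remain in it when $s$ is varied slightly. A partition of unity in $s$ gives a continuous selection, and the Weierstrass theorem gives a polynomial selection $v(s)$. Put
$$
\zeta(r,s)=M(r,s)v(s)+\beta(s)^L\zeta^\infty(r,s),\qquad \beta(s)=\frac{s+\rho}{S+1+\rho}.
$$
This is a polynomial solution for all $r$ near $r^\circ$. Let $d_0$ bound the degree of $M(r,\cdot)v$ for these $r$. For large $L>d_0$, we claim that $J_i(r^\circ)\zeta(r^\circ,s)>0$ for all $s\ge-\rho$.

- On $[-\rho,S]$, the first term is bounded below by a positive constant, and the second tends uniformly to zero as $L\to\infty$.
- On $[S,S+2]$, both terms are positive.
- On $[S+2,\infty)$, we have $\beta(s)\ge\beta(S+2)>1$. The first term has modulus at most $c\beta^{d_0}$, and the second is at least $c_0\beta^L$, which is larger for large $L$.

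Fix such an $L$. Since $L>d_0$, the polynomial $J_i(r)\zeta(r,\cdot)$ has a degree $n_i$ independent of $r$ and a positive leading coefficient. Its quotient by $(s+\rho+2)^{n_i}$ is therefore jointly continuous up to $s=\infty$, and positive on the compact set $\{r^\circ\}\times[-\rho,\infty]$. It remains positive on $\mathcal B\times[-a^\circ,\infty]$ for some closed ball $\mathcal B$ about $r^\circ$ and some $a^\circ>\rho$.

*Step 3: gluing.* Shrink each ball so that the constraints inactive at its center are positive on it. Cover $U$ by the interiors of finitely many balls. Choose $a\in(\rho,b)$ below all their numbers $a^\circ$. Choose $\delta>0$ so that on each ball the constraints inactive at its center exceed $\delta$.

Write each local $\zeta$ in the variable $y=1+s/a$. By compactness, the polynomials $J_i\zeta$ belonging to constraints active at the centers have bounded coefficients and are at least $c(1+y)^{n_i}$ on $y\ge0$, for a common $c>0$.

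Let $\ell$ bound the degrees of the local $\zeta$, and choose $N>2\ell$ large enough for Lemma VIII.1. After multiplication by $2/c$, each local $\zeta$ satisfies (D2) and (D3) on its ball. Both conditions are preserved by convex combinations, so a smooth partition of unity completes the construction. ∎

### C. Proof of Theorem IV.2

Constants $c,c_1,c_2$ depend only on the plant, the design data and $\Lambda$. Constants $C$ may also depend on $R$ and $\kappa$. None depends on $\epsilon$, which is chosen last.

By Lemma VIII.2, $\|r_N-r\|\le N\epsilon/a$. For small $\epsilon$, the point $r_N$ thus lies in a fixed compact neighborhood of $U$ on which the design data are defined.

*Compactness.* Every sequence of admissible commands has a subsequence along which $\tilde r$ converges locally uniformly and $\tilde\nu$ converges weak-* in $L^\infty$. The inequalities $\|\tilde r(t')-\tilde r(t)\|\le\int_t^{t'}\tilde\nu$ and the relations (6) pass to the limit. Hence $\mathcal C$ is compact.

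*Invariance.* Append the given command to a past command from (6). Then $r_j=k_j*r$ and $\mu_j=k_j*\nu$ at all later times. Evaluate all matrices at $r_N$, and write
$$
\mu=\mu_N,\quad e=x-\hat x,\quad \Delta=\kappa\sum_j\zeta_j\mu_{N-j},\quad \tilde z=z-\bar z(r_N)=\Delta+(e,\ Ke+\omega_1).
$$
As long as $\|e\|_P\le2R\epsilon$, items 1 and 2 of Lemma VIII.2 give
$$
\|\tilde z\|\le C\epsilon,\qquad \|\tilde z\|^2\le C\epsilon(\mu+\|e\|_P). \tag{11}
$$

Condition (D2) is the polynomial identity $\sum_jF\zeta_jy^j=a\sum_jE\zeta_j(y^{j+1}-y^j)$. Replacing each $y^j$ by $\mu_{N-j}$ gives
$$
F\Delta=\kappa\sum_jE\zeta_j\dot\mu_{N-j}.
$$
This term occurs in both $\dot x$ and $\dot{\hat x}$, and cancels in their difference:
$$
\dot e=(A+BK)e+B\omega_1+\omega_2-w'\dot r_N-\kappa\sum_j\mu_{N-j}E\zeta_j'\dot r_N+O(\|\tilde z\|^2).
$$
Use $\|\dot r_N\|\le\mu\le\epsilon$, $\|\dot P\|\le c\epsilon$, (D1) and (11). Almost everywhere,
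$$
\tfrac d{dt}\|e\|_P\le-(b-C\epsilon)\|e\|_P+(c_1+C\epsilon)\mu.
$$
The essential point is that $c_1$ does not depend on $\kappa$ or $R$.

Set $b'=(a+b)/2$ and $R=(c_1+1)/(b'-a)$. Since $\dot\mu\ge-a\mu$, for small $\epsilon$ we obtain
$$
\tfrac d{dt}(\|e\|_P-R\mu)\le-b'(\|e\|_P-R\mu).
$$
Thus $\|e\|_P\le R\mu\le R\epsilon$ persists, and the provisional bound $2R\epsilon$ is never reached. The solution exists for all time and stays in $\mathcal C$.

*Constraints.* Taylor's formula, (11) and $\|e\|_P\le R\mu$ give
$$
h_i(z)\ge H_i(r_N)+J_i\Delta-\big(c_2(R+1)+C\epsilon\big)\mu.
$$
Set $\kappa=c_2(R+1)+1$. If $H_i(r_N)>\delta$, then $h_i(z)\ge\delta-C\epsilon>0$ for small $\epsilon$. Otherwise (D3), applied at the current point $r_N(t)$, gives
$$
J_i\Delta=\kappa\int_0^\infty\Big(\sum_jJ_i\zeta_j\,k_{N-j}(\theta)\Big)\nu(t-\theta)\,d\theta\ge\kappa\mu.
$$
With item 4 of Lemma VIII.2, this yields $h_i(z)\ge(1-C\epsilon)\mu\ge0$.

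Finally, $\|\tilde z\|\le C\|\boldsymbol\mu\|$ and $\|r_N-r\|\le a^{-1}\sum_j\mu_j$. These give the tracking bound in (8). ∎

### D. Proof of Theorem III.1

*1 ⇒ 3.* Apply Proposition IV.1 and Theorem IV.2 with $\Lambda=0$. Starting at rest,
$$
\mu_j(t)=\int_0^tk_j(t-\theta)\|\dot r(\theta)\|\,d\theta.
$$
For any $\rho'\in(\rho,a)$ we have $k_j(t)\le Ce^{-\rho't}$, so (8) implies (4). The implication 3 ⇒ 2 is immediate.

*2 ⇒ 1.* Suppose (5) holds at $r^\circ\in U$ for some $s\ge-\rho$. Assumption 1 excludes $s=0$. Let $v$ be an MFCQ direction at $r^\circ$, so that $c_*=\lambda^\top H'(r^\circ)v>0$ and $r^\theta=r^\circ+\theta v\in U$ for all small $\theta\ge0$.

Put $z^\circ=\bar z(r^\circ)$ and $\psi(x)=\pi^\top(x-w(r^\circ))$. By (5) and $\lambda^\top h(z^\circ)=0$,
$$
\pi^\top f(z)=s\psi(x)+\lambda^\top h(z)+O(\|z-z^\circ\|^2). \tag{12}
$$
Taking $z=\bar z(r^\theta)$ gives
$$
\psi(w(r^\theta))=-c_*\theta/s+O(\theta^2). \tag{13}
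$$
Along safe trajectories near $z^\circ$, (12) gives $\dot\psi\ge s\psi-C\|z-z^\circ\|^2$. Below, $C$ is independent of $\theta$ and $t$.

If $s>0$, move the reference linearly from $r^\circ$ to $r^\theta$ during $[0,1]$, and then stop. This is $\epsilon$-Lipschitz for small $\theta$. By (4), $\|z-z^\circ\|\le C\theta$ throughout. Since $\psi(x(0))=0$, we get $\psi(x(t))\ge-C\theta^2e^{st}$. For $t\ge1$, however, (4) and (13) give
$$
\psi(x(t))\le-c_*\theta/s+C\theta^2+C\theta e^{-\rho't}.
$$
Divide by $\theta$ and let $\theta\to0$. Then $c_*/s\le Ce^{-\rho't}$ for every $t\ge1$, which is false.

If $s<0$, move the reference in the opposite direction, from $r^\theta$ to $r^\circ$. By (4), $\|z(t)-z^\circ\|\le C\theta e^{-\rho't}$. Since $\rho'+s>0$, we have $e^{-st}\psi(x(t))\to0$, and
$$
\tfrac d{dt}\big(e^{-st}\psi\big)\ge-C\theta^2e^{-(2\rho'+s)t}.
$$
Integrating over $[0,\infty)$ gives $\psi(w(r^\theta))\le C\theta^2$. This contradicts (13) for small $\theta$. ∎

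### E. Proofs of Corollary IV.3 and Proposition IV.4

*Corollary IV.3.* Carry out the construction of Proposition IV.1 using only the columns of $B$ that belong to $u^c$. Then $K$ and the $\zeta_j$ have zero $d$-components, so the $d$-component of the filter output is $r_N^d(t)$.

The plant instead receives $d(t)=r^d(t-\tau)$, where $r$ is extended as a constant to negative times. By item 3 of Lemma VIII.2, the difference has norm at most $c_\tau\mu_N$. Apply Theorem IV.2 with $\Lambda=c_\tau$, and obtain (4) from (8) as above. ∎

*Proposition IV.4.* For part 1, (D2) and (3) give $\zeta(r^\circ,0)=\bar z'(r^\circ)v$ for some $v$. The constant past command $\tilde r=r^\circ-\kappa\theta v$, $\tilde\nu=\theta$ is admissible for small $\theta>0$. It gives $\mu_N=\theta$ and $\hat x=w(r^\circ)+O(\theta^2)$. So $w(r^\circ)$ is interior to the ellipsoid in (6) when $\theta$ is small.

For part 2, MFCQ provides a strictly feasible steady state $z_c=(x_c,u_c)$. An interior point of $\mathcal V$ can be written as $x_c+\beta(x^1(0)-x_c)$, where $0<\beta<1$ and $z^1=(x^1,u^1)$ is a safe, hence bounded, trajectory. Put
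$$
\check z(t)=z_c+\beta e^{-\theta t}(z^1(t)-z_c).
$$
By concavity, $h(\check z)\ge(1-\beta)h(z_c)>0$. The curve $\check z$ satisfies the plant equation up to a defect of size $O(\theta e^{-\theta t})$.

Apply $u=\check u+K(x-\check x)$ with a constant stabilizing gain. The error is $O(\theta)$ uniformly in time and tends to zero. For small $\theta$, the trajectory is safe and $x(t)\to x_c$. Part 1 finishes the proof. ∎

### F. Proof of Theorem V.1

For $r\in U$, a small multiple of an MFCQ direction is strictly feasible in (9). Hence the program is strictly feasible near $U$, and its minimizers are locally bounded. Any limit of minimizers is feasible for the limiting program and no worse than each of its strictly feasible points. These are dense in the feasible set, so the limit is the unique minimizer. Thus $g$ is continuous.

Since $N>\ell$, the input is a function of the state, and there is no algebraic loop. Peano's theorem gives local solutions.

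*Item 1.* Along every solution, $\frac d{dt}H(r)\ge-\eta\alpha H(r)$, so $r$ stays in $U$. Choose $\eta$ so that $\eta\|g\|<\epsilon$ on $\mathcal C$. By continuity, a solution at a point of $\mathcal C$ generates an admissible command for a short time, and remains in $\mathcal C$ during that time by Theorem IV.2. Since $\mathcal C$ is compact, the solution stays in it forever.

*Item 2.* At an equilibrium, $\nu=0$ and hence $\boldsymbol\mu=0$. By (6) and item 1 of Lemma VIII.2, the points of $\mathcal C$ with $\boldsymbol\mu=0$ are the rest states. A rest state is an equilibrium exactly when $g(r,\bar z(r))=0$.

Put $\phi=\Phi\circ\bar z$. The optimality conditions of (9) at $q=0$ read
$$
\nabla\phi(r)=\sum_{i\in I(r)}\lambda_i\nabla H_i(r),\qquad\lambda_i\ge0.
$$
These are the KKT conditions of (2) after eliminating $x$.

*Item 3.* The vector $g$ is the projection of $-\bar z'(r)^\top\nabla\Phi(z)$ onto a convex set containing $0$. Therefore $\nabla\Phi(z)^\top\bar z'(r)g\le-\|g\|^2$. With (8), this gives
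$$
\dot\phi\le-\nu^2/\eta+L_0\nu\|\boldsymbol\mu\|
$$
for a constant $L_0$ independent of $\eta$.

Also $\frac d{dt}\mu_j^2\le a(\mu_{j-1}^2-\mu_j^2)$. So the function
$$
V=\phi(r)+\frac1a\sum_{j=1}^N(N+1-j)\mu_j^2
$$
satisfies
$$
\dot V\le-\Big(\frac1\eta-N-\frac{L_0^2}2\Big)\nu^2-\frac12\|\boldsymbol\mu\|^2.
$$
For small $\eta$, the coefficient in parentheses is positive. By compactness, $V$ is bounded, and $\nu$ and $\boldsymbol\mu$ are uniformly continuous in time. Barbalat's lemma gives $\nu\to0$ and $\boldsymbol\mu\to0$. The points of $\mathcal C$ where both vanish are the equilibria of item 2.

*Item 4.* By MFCQ, local minimizers are critical, so a local minimizer isolated among the critical points is strict. Its rest state is then a strict local minimum of $V$ on $\mathcal C$. Since $V$ is nonincreasing, this state is stable, and item 3 gives attractivity. If there is only one critical point, it is the global minimizer, and item 3 gives global attractivity. ∎

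### G. Proofs of Proposition V.2 and Corollary V.3

*Proposition V.2.* Put $y=\lambda^\top J(r^\circ)(z-\bar z(r^\circ))$. Since $f$ is affine and $h$ is concave, (5) gives, along every safe trajectory,
$$
\dot\psi=s\psi+y,\qquad y\ge\lambda^\top h(z)\ge0.
$$
At a strictly feasible steady state, this yields $\psi=-y/s<0$.

If the state is bounded, $e^{-st}\psi(x(t))$ is nondecreasing and tends to $0$. Hence
$$
e^{st}\psi(x(0))\le\psi(x(t))\le0.
$$
If $x(0)=w(r^\circ)$, then $\psi\equiv0$, so $y$ and $\lambda^\top h(z)$ vanish almost everywhere.

For $m=1$, the signal $y$ is the zero-state response of a scalar linear system to $u-r^\circ$. Its static gain $\lambda^\top H'(r^\circ)$ is nonzero by MFCQ. A nonzero rational transfer function is injective on locally integrable inputs, so $u=r^\circ$ almost everywhere. ∎

*Corollary V.3.* Suppose the condition holds. The map $w$ is affine, so (2) is a strongly convex problem with exactly one critical point. Proposition IV.1 and Theorem V.1 give safe convergence to it from every rest state.

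If the condition fails at $r^\circ$, it does so at some $s>0$. Take $\Phi(z)=\|z-\bar z(r_c)\|^2$ with $H(r_c)>0$. By Proposition V.2, every safe trajectory from $w(r^\circ)$ with bounded state has $\psi\equiv0$, whereas $\psi(w(r_c))<0$. No such trajectory converges to the optimizer. ∎
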